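\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Fun}{\mathbb{F}_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Indecomposable modules over $\mathbb{F}_1$ and tree presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generic part of the representation theory of a quiver with arbitrary admissible relations is defined ``over $\Fun$''. Every indecomposable $\tau$--rigid module is the cokernel of a matrix whose non-zero entries are single paths with coefficient $1$, arranged in the pattern of a tree. Every generically indecomposable $g$--vector is realized by an indecomposable matrix of the same kind. This carries the tree module theorems of Ringel and Weist from path algebras to all split finite-dimensional algebras, over any field. For quivers without relations we also show that every positive root is realized by a representation over a ring of algebraic integers which stays indecomposable over every field. For indivisible roots the ring is $\Z$.
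\end{abstract}

\maketitle

\section{Introduction}

The philosophy of the field with one element predicts that much of linear algebra is obtained by extension of scalars from combinatorics. For quivers this was made precise by Szczesny \cite{Sz}. A representation of a quiver $Q$ over $\Fun$ consists of pointed sets and partial bijections. These representations have a Hall algebra, which receives a homomorphism $\rho$ from the enveloping algebra $\operatorname{U}(\mathfrak{n}_+)$ attached to $Q$. By Kac's theorem \cite{K}, every positive root carries an indecomposable representation over an algebraically closed field. Over $\Fun$ some roots are lost, starting with the highest root of $D_4$, and so $\rho$ has a kernel. One would like to know how much of representation theory can be recovered without introducing any scalars.

The smallest useful enlargement allows a basis vector to be sent to a \emph{sum} of basis vectors. An indecomposable representation of total dimension $n$ has at least $n-1$ non-zero matrix entries in any basis. It is a \emph{tree module} if this bound is attained. The entries then form a tree, and they can all be made equal to $1$. Ringel asked whether every positive root carries a tree module \cite[Problem 9]{R2}. The main published results concern \emph{Schur roots}, the dimension vectors whose general representation is indecomposable. Ringel \cite{R1} proved that exceptional representations are tree modules. Weist \cite{W} constructed tree modules for the imaginary Schur roots of acyclic quivers over algebraically closed fields; see also \cite{KW}.

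Both proofs use perpendicular categories of exceptional modules, a tool special to hereditary algebras. In the presence of relations even the statement fails, and it does so for projective modules (example \ref{square}). We show that it becomes true for every algebra if the tree is placed in the projective presentation of the module.

Let $k$ be any field and $A = kQ/I$, with $I$ an admissible ideal. Every finite-dimensional algebra over an algebraically closed field is Morita equivalent to one of this form. A map $P^1 \to P^0$ of projective modules is a matrix whose entries are linear combinations of paths. We call it a \emph{tree presentation} if
\begin{itemize}
\item every non-zero entry is a single path with coefficient $1$, and
\item the bipartite graph with a vertex for each row and column, and an edge for each non-zero entry, is a tree.
\end{itemize}
The \emph{$g$--vector} of the map is the class $[P^0]-[P^1]$. Each class $g$ can be written uniquely as $[P^+]-[P^-]$, where $P^+$ and $P^-$ have no common summand. Following Derksen and Fei \cite{DF}, we say that $g$ is \emph{generically indecomposable} if the general map $P^- \to P^+$ over $\kb$ is indecomposable. These vectors are the analogues of Schur roots. The analogues of exceptional representations are the indecomposable \emph{$\tau$--rigid} modules, those with $\Hom(M,\tau M)=0$ \cite{AIR}. Our main result is the following.

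\begin{theorem} \label{main}
Let $A=kQ/I$ be as above.
\begin{enumerate}
\item Every indecomposable $\tau$--rigid $A$--module has a minimal projective presentation which is a tree presentation.
\item Let $g=[P^+]-[P^-]$ be generically indecomposable, with $P^+ \neq 0$. Then some tree presentation $P^- \to P^+$ is the minimal projective presentation of an absolutely indecomposable module.
\end{enumerate}
\end{theorem}

There is no hypothesis on the relations, the global dimension or the representation type, and paths may be replaced by any spanning sets of the spaces $e_iAe_j$. In particular, if the relations have integer coefficients, then these modules are obtained by base change from $\Z$. The genericity hypothesis in (2) cannot be dropped, even for an algebra defined over $\Fun$ (example \ref{sharp}).

Theorem \ref{main} is a special case of a statement about arbitrary bimodules, theorem \ref{forest}. The same statement yields tree modules for the Schur roots of any quiver over any field, with loops and oriented cycles allowed. Its proof uses the reduction steps for matrix problems due to Roiter, Kleiner, Drozd and Belitskii (see \cite{CB1, Dr, Se}). Xu and Zhang \cite{XZ} showed that an indecomposable canonical form of size $n$ has $n-1$ distinguished entries. In general it also has free parameters, and it is written in a basis adapted to the reduction. What we add is a transversality condition, (S4) below, which survives each step. It lets us omit all parameters, and take the remaining entries from a spanning set prescribed in advance.

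We do not settle Ringel's question for the roots which are not Schur roots. For these we prove a weaker form of definability over $\Fun$: one representation can serve for all fields at once.

\begin{theorem} \label{integral}
Let $\alpha$ be a positive root of a quiver $Q$. There is a number field with ring of integers $\OO$, and a representation $M$ of $Q$ in free $\OO$--modules of rank vector $\alpha$, such that $M \otimes_{\OO} \kappa$ is indecomposable for every homomorphism from $\OO$ to a field $\kappa$. If $\alpha$ is indivisible, one can take $\OO = \Z$.
\end{theorem}

For real Schur roots this is due to Crawley-Boevey \cite{CB2}. Our proof rests on a version of Ribet's lemma \cite{Rib} for indecomposable, rather than irreducible, representations.

Section \ref{bimodules} introduces bimodule problems and their forests. Section \ref{normal} proves the normal form theorem. Theorem \ref{main} is deduced in section \ref{relations}, and the consequences for quivers without relations in section \ref{quivers}. Section \ref{forms} proves theorem \ref{integral}. Examples are given in section \ref{examples}, and open questions in section \ref{further}.

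\section{Bimodule problems over $\Fun$} \label{bimodules}

Let $R$ be a finite-dimensional $k$--algebra and $L$ a finite-dimensional $R$--bimodule on which $k$ acts centrally. For $r \in R$ and $z \in L$ we write $[r,z]=rz-zr$. The group $R^{\times}$ acts on $L$ by conjugation. Put
\[
\End(z) = \{ r \in R \mid [r,z]=0 \}.
\]
We call an algebra \emph{split local} if it is local with residue field $k$.

\begin{definition}
An element $z \in L$ is \emph{absolutely indecomposable} if $\End(z)$ is split local. It is \emph{rigid} if $[R,z]=L$. The pair $(R,L)$ is \emph{generically indecomposable} if $L \otimes \kb$ has a dense open subset consisting of absolutely indecomposable elements.
\end{definition}

Over $\kb$ the orbit of a rigid element is open, so any two rigid elements are conjugate.

We assume from now on that we are given
\begin{itemize}
\item orthogonal idempotents $\varepsilon_1, \ldots, \varepsilon_n \in R$ with sum $1$, such that each $\varepsilon_i R \varepsilon_i$ is split local, and
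\item for each pair $i,j$, a finite set of non-zero elements spanning $\varepsilon_j L \varepsilon_i$.
\end{itemize}
We call the elements of this set the \emph{arrows} from $i$ to $j$. They play the role of the part of $L$ defined over $\Fun$. No compatibility with the multiplication is required.

\begin{definition}
A \emph{forest} is a set $\Gamma$ of arrows whose underlying graph on $\{1,\ldots,n\}$ has no cycles. In particular it has no loops or multiple edges. A \emph{tree} is a connected forest. For a forest $\Gamma$ and a connected component $C \subset \{1,\ldots,n\}$ we put
\[
x_\Gamma = \sum_{\xi \in \Gamma} \xi \in L, \qquad e_C = \sum_{i \in C} \varepsilon_i \in R.
\]
\end{definition}

Clearly $[e_C,x_\Gamma]=0$. Hence $e_{C'}[r,x_\Gamma]e_C = [e_{C'}re_C,x_\Gamma]$ for all $r \in R$.

\section{A normal form for bimodules} \label{normal}

We show that there is always a forest whose components are indecomposable and have no extensions between them.

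\begin{theorem} \label{forest}
There is a forest $\Gamma$ such that $x=x_\Gamma$ has the following properties.
\begin{enumerate}
\item For each component $C$, the algebra $e_C \End(x) e_C$ is split local.
\item For distinct components $C,C'$ we have $e_{C'} L e_C \subset [R,x]$.
\item If $L \otimes \kb$ contains a rigid element, then $x$ is rigid.
\end{enumerate}
\end{theorem}

The forest is built step by step. The following definition records what is known at an intermediate point.

\begin{definition}
A \emph{stage} is a triple $(\Gamma,S,N)$ consisting of a forest $\Gamma$, a subalgebra $S \subset R$ and an $S$--sub-bimodule $N \subset L$, such that the following hold for $x = x_\Gamma$.
\begin{enumerate}
\item[(S1)] For each component $C$ we have $e_C \in S$, and $e_C S e_C$ is split local.
\item[(S2)] $[S,x] \subset N$.
\item[(S3)] If $z,z' \in x + N \otimes \kb$ and $r \in R \otimes \kb$ satisfy $rz=z'r$, then $r \in S \otimes \kb$.
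\item[(S4)] For distinct components $C,C'$ we have $e_{C'} L e_C \subset [R,x]+N$.
\end{enumerate}
The stage is \emph{open} if $L=[R,x]+N$.
\end{definition}

\begin{lemma} \label{step}
Given a stage $(\Gamma,S,N)$ with $N \neq 0$, there is a stage whose bimodule has smaller dimension. If the given stage is open and $L \otimes \kb$ contains a rigid element, then the new stage is open.
\end{lemma}

\begin{proof}
By (S1), $S/\rad S$ is a product of matrix algebras over $k$, in which the $e_C$ can be taken as the diagonal matrix units. The factors partition the components of $\Gamma$ into \emph{classes}.

Choose a maximal proper sub-bimodule $N' \subset N$. The simple bimodule $N/N'$ is killed by $\rad S$ on both sides. It is therefore the space of matrices with columns indexed by a class $\sigma$ and rows indexed by a class $\sigma'$. We write $\bar u$ for the image in $N/N'$ of $u \in N$. By (S2) there is a derivation
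\[
d: S \to N/N', \qquad d(s) = \overline{[s,x]}.
\]
Its restriction to $\rad S$ is a homomorphism of bimodules, so it is either surjective or zero.

\medskip
\noindent \emph{Case 1: $d(\rad S) = N/N'$.} We claim that $(\Gamma, \ker d, N')$ is a stage. The subalgebra $\ker d$ contains every $e_C$. A unital subalgebra of a split local algebra is split local, so (S1) holds. (S2) is clear. For (S3), suppose $r(x+u)=(x+u')r$ with $u,u' \in N' \otimes \kb$. Then $r \in S \otimes \kb$ and $[r,x] = u'r-ru \in N' \otimes \kb$, so $r \in \ker d \otimes \kb$. Finally $N = [S,x]+N'$, so $[R,x]+N = [R,x]+N'$. Thus (S4) and openness are preserved.

\medskip
\noindent \emph{Case 2: $d(\rad S)=0$.} Now $d$ is a derivation of a product of matrix algebras, so it is inner: $d(s)=[s,a]$ for some $a \in N/N'$. Since $d(e_C)=0$ for all $C$, the matrix $a$ is zero if $\sigma \neq \sigma'$, and diagonal if $\sigma=\sigma'$.

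We partition the components of $\Gamma$ into ordered lists, called \emph{chains}.
\begin{itemize}
\item If $\sigma \neq \sigma'$, take $\min(|\sigma|,|\sigma'|)$ disjoint pairs $(C,C')$ with $C \in \sigma$ and $C' \in \sigma'$.
\item If $\sigma = \sigma'$, then for each eigenvalue of $a$, list in any order the components in $\sigma$ at which $a$ has that diagonal entry.
\end{itemize}
Every remaining component forms a chain by itself.

\smallskip
\emph{The new arrows.} Let $C'$ immediately follow $C$ in a chain. By (S4), the linear map
\[
e_{C'}Re_C \oplus e_{C'}Ne_C \to e_{C'}Le_C, \qquad (r,u) \mapsto [r,x]+u
\]
is surjective. Its target is non-zero, and is spanned by the arrows from $C$ to $C'$. The full preimage of this set of arrows therefore spans the source, and so is not contained in the hyperplane $\bar u=0$. Hence there is an arrow $\xi$ from $C$ to $C'$ of the form
\begin{equation} \label{link}
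\xi = [r,x]+u, \qquad r \in e_{C'}Re_C, \quad u \in e_{C'}Ne_C, \quad \bar u \neq 0.
\end{equation}
Add one such arrow to $\Gamma$ for each consecutive pair in each chain. The result is a forest $\Gamma'$ whose components are the unions of the chains. We denote the idempotents of these components by $f, f', \ldots$

\smallskip
\emph{A change of basis.} Let $\ell(C)$ be the position of $C$ in its chain. Grade $R$, $L$ and $N$ by placing $e_{C'}(-)e_C$ in degree $\ell(C')-\ell(C)$. Then $x$ has degree $0$. Let $R^+$, $L^+$, $N^+$ be the sums of those pieces for which $C'$ comes later than $C$ in the same chain. By (S4),
\[
L^+_m = [R^+_m,x]+N^+_m \qquad \text{for all } m \geq 1.
\]
If $y \in x+L^+$ and $r \in R^+_m$, then
\[
(1-r)y(1-r)^{-1} = y-[r,y](1-r)^{-1}
\]
differs from $y-[r,x]$ by terms of $L^+$ of degree greater than $m$. Start from $y = x_{\Gamma'}$, use \eqref{link} in degree $1$, and proceed by increasing degree. We obtain $g \in 1+R^+$ such that
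\[
z := g x_{\Gamma'} g^{-1} = x+v, \qquad v \in N^+,
\]
where the degree one part of $v$ is the sum of the elements $u$ of \eqref{link}. Both $g$ and $z$ commute with every $f$.

Put $b=a+\bar v \in N/N'$. Then $\overline{[s,z]}=[s,b]$ for $s \in S$. If $\sigma \neq \sigma'$, the matrix $b$ has one non-zero entry for each chosen pair and no others, so it has full rank. If $\sigma=\sigma'$, it is block diagonal with one block for each chain in $\sigma$. Each block is triangular with constant diagonal and non-zero entries next to the diagonal, so it is similar to a single Jordan block. Different blocks have different eigenvalues.

\smallskip
\emph{The new stage.} Let $S' = \{ s \in S \mid [s,b]=0 \}$. We check (S1)--(S4) for $z$, $S'$, $N'$ and the idempotents $f$. It then follows that $(\Gamma', g^{-1}S'g, g^{-1}N'g)$ is a stage.

Each $f$ lies in $S'$. The algebra $fS'f$ contains the nilpotent ideal $f(\rad S)f$, and the quotient is the centralizer of $fbf$ in $f(S/\rad S)f$. This centralizer is $k[t]/(t^m)$ for a Jordan block of size $m$, and is $k$ for every other chain. This proves (S1). Condition (S2) holds by the definition of $S'$. Since $z+N' \subset x+N$, condition (S3) follows as in case 1.

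For (S4), let $f \neq f'$. We first show that
\begin{equation} \label{first}
f'Lf \subset [R,z]+N.
\end{equation}
Let $w \in f'Lf$ be homogeneous of degree $m$. By (S4) for the old stage, $w=[r,x]+u$ with $r \in f'Rf$ of degree $m$ and $u \in N$. Then
\[
w-[r,z]-u = -[r,v]
\]
lies in $f'Lf$ and involves only degrees greater than $m$. So \eqref{first} follows by descending induction on $m$. If the old stage is open, the same argument without $f$ and $f'$ gives $L=[R,z]+N$.

It remains to see that $f'(N/N')f \subset [S,b]$. If $\sigma \neq \sigma'$, then $b$ has a one-sided inverse, so $[S,b]$ is all of $N/N'$. In this case openness is preserved as well. If $\sigma=\sigma'$, then $f'(N/N')f$ is either zero or an off-diagonal block of the matrix algebra. The commutator with $b$ is bijective on such a block, because the two eigenvalues differ. This proves (S4).

\smallskip
\emph{Rigidity.} Suppose finally that the old stage is open and that $L \otimes \kb$ contains a rigid element. We show that $\sigma=\sigma'$ cannot occur in case 2. Extend scalars to $\kb$. The map
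\[
R^\times \times N \to L, \qquad (h,u) \mapsto h(x+u)h^{-1}
\]
has surjective differential at $(1,0)$, so it is dominant. The open orbit therefore meets $x+N$ in a non-empty open subset. If $h(x+u)=(x+u')h$ with $h \in R^\times$, then $h \in S^\times$ by (S3), and reduction modulo $N'$ gives $h(a+\bar u)=(a+\bar u')h$. If $\sigma=\sigma'$, the non-zero linear form $u \mapsto \tr \bar u$ is thus constant on a non-empty open subset of $N$. This is absurd.
\end{proof}

\begin{proof}[Proof of theorem \ref{forest}]
The triple $(\emptyset,R,L)$ is an open stage. After at most $\dim L$ applications of lemma \ref{step} we reach a stage with $N=0$. There (S2) and (S3) say that $S=\End(x)$. So (S1) gives (1), (S4) gives (2), and openness gives (3).
\end{proof}

\begin{corollary} \label{tree}
If $(R,L)$ is generically indecomposable, then there is a tree $\Gamma$ such that $x_\Gamma$ is absolutely indecomposable.
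\end{corollary}

\begin{proof}
Take $\Gamma$ and $x$ as in theorem \ref{forest}. By (1), it suffices to show that $\Gamma$ is connected. If it is not, let $e=e_C$ for some component $C$, and put
\[
L^e=eLe+(1-e)L(1-e).
\]
Then $x \in L^e$, and $L=[R,x]+L^e$ by (2). Over $\kb$, the conjugation map $R^\times \times L^e \to L$ is therefore dominant. So a general element of $L \otimes \kb$ commutes with an idempotent other than $0$ and $1$, contrary to the hypothesis.
\end{proof}

\section{Quivers with relations} \label{relations}

Let $A=kQ/I$, and let $P^1,P^0$ be finitely generated projective $A$--modules. Put
\[
R=\End(P^0) \times \End(P^1), \qquad L=\Hom(P^1,P^0),
\]
where $R$ acts on the left through its first factor and on the right through its second. Write $P^0$ and $P^1$ as sums of modules $Ae_i$, and let the $\varepsilon_j$ be the projections onto the summands. Each $e_iAe_i$ is split local. As arrows we take the matrices having a single non-zero entry, equal to a path. For a tree $\Gamma$, the map $x_\Gamma$ is then a tree presentation. For any $p \in L$, the algebra $\End(p)$ is the endomorphism algebra of the complex $p: P^1 \to P^0$.

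\begin{proof}[Proof of theorem \ref{main}]
(1) Let $p:P^1 \to P^0$ be a minimal presentation of an indecomposable $\tau$--rigid module $M$. The vanishing of $\Hom(M,\tau M)$ is equivalent to the surjectivity of
\[
\Hom(p,M): \Hom(P^0,M) \to \Hom(P^1,M)
\]
(see \cite[Proposition 2.4]{AIR}, whose proof works over any field). By projectivity, this says that every map $P^1 \to P^0$ has the form $r_0p-pr_1$. Thus $p$ is rigid.

By theorem \ref{forest} there is a forest $\Gamma$ with $x_\Gamma$ rigid. The complexes $p$ and $x_\Gamma$ are isomorphic over $\kb$, and hence over $k$ by the Noether--Deuring theorem. The minimal presentation of an indecomposable module is an indecomposable complex, so $\Gamma$ is connected.

(2) Corollary \ref{tree} gives a tree presentation $x:P^- \to P^+$ with $\End(x)$ split local. Since $P^-$ and $P^+$ have no common summand, the image of $x$ lies in $\rad P^+$. So the cokernel $M$ is non-zero. The minimal presentation of $M$ is a direct summand of the complex $x$, and hence equals it. Every endomorphism of $M$ lifts to $x$, so $\End(M)$ is split local.
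\end{proof}

\begin{remark}
The proof used only that the paths span each $e_iAe_j$. In (2), one may also take arbitrary $P^1, P^0$ and replace $L$ by the sub-bimodule of radical maps. So whenever the general radical map $P^1 \to P^0$ is indecomposable, some tree presentation among these maps is absolutely indecomposable.
\end{remark}

\section{Quivers without relations} \label{quivers}

Let $Q$ be any finite quiver, with vertex set $\mathbf{I}$, and write $h: h' \to h''$ for its edges. For a dimension vector $\alpha$ put
\begin{equation} \label{rep}
R=\prod_{i \in \mathbf{I}} \End(k^{\alpha_i}), \qquad L=\bigoplus_{h} \Hom(k^{\alpha_{h'}},k^{\alpha_{h''}}).
\end{equation}
The elements of $L$ are the representations of dimension vector $\alpha$, and $L/[R,z]=\Ext^1(z,z)$. Take the diagonal matrix units as the $\varepsilon_j$, and the matrix units of $L$ as the arrows. Then the non-zero entries of $x_\Gamma$ are exactly the edges of $\Gamma$. Corollary \ref{tree} and part (3) of theorem \ref{forest} now give the following extension of the existence theorems of \cite{R1, W}.

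\begin{corollary}
For any quiver and any field, every Schur root is the dimension vector of an absolutely indecomposable tree module, and every indecomposable representation without self-extensions is a tree module.
\end{corollary}

A different bimodule gives a way of gluing tree modules which does not require the total dimension vector to be a Schur root.

\begin{corollary}
Let $X$ and $Y$ be direct sums of absolutely indecomposable tree modules, with $\Hom(X,Y)=0$. Suppose that the general extension $0 \to X \to E \to Y \to 0$ over $\kb$ has indecomposable middle term. Then the middle term of some such extension over $k$ is an absolutely indecomposable tree module.
\end{corollary}

\begin{proof}
Take $R=\End(X) \times \End(Y)$ and $L=\Ext^1(Y,X)$, with the $\varepsilon_j$ given by the summands. The space $L$ is spanned by the classes of matrix units in the chosen tree bases, and we take the non-zero classes as arrows. Let $E_z$ be the middle term of $z \in L$. Since $\Hom(X,Y)=0$, every endomorphism of $E_z$ preserves $X$. This gives a surjection $\End(E_z) \to \End(z)$ whose kernel $\Hom(Y,X)$ has square zero. So corollary \ref{tree} applies. The resulting module is obtained by joining trees along a tree, and is therefore a tree module.
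\end{proof}

\section{Integral forms} \label{forms}

We now treat arbitrary positive roots. Let $\OO$ be a discrete valuation ring with uniformizer $\pi$, whose fraction field $K$ has characteristic $0$. A \emph{lattice} in a representation $M$ over $K$ is a choice of an $\OO$--lattice at each vertex, preserved by the edge maps.

\begin{lemma} \label{ribet}
If $M$ is absolutely indecomposable and has a lattice, then it has a lattice $\Lambda$ such that $\Lambda/\pi\Lambda$ is indecomposable.
\end{lemma}

\begin{proof}
Use the notation \eqref{rep} over $K$. Let $x \in L$ represent $M$, let $n=\sum \alpha_i$, and write $\End(x)=K \oplus J$ with $J$ nilpotent. Choose a non-zero vector $w \in K^n$ with $Jw=0$. For $z \in L$, let $\omega(z)$ be the vector of minors of size $\dim [R,x]$ of the linear map $r \mapsto [r,z]$, written in the bases of matrix units. The valuation of a vector will mean the least valuation of its coordinates.

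Call $g \in R^\times$ \emph{admissible} if $gxg^{-1}$ has entries in $\OO$, that is, if $g^{-1}\OO^n$ is a lattice in $M$. For such $g$ put
\[
a(g)=\val \omega(gxg^{-1}) \geq 0, \qquad b(g)=n \val(gw)-\val \det g.
\]
We claim that there are constants $c_1, c_2$ with
\begin{equation} \label{bound}
b(g) \geq -c_1 a(g)-c_2.
\end{equation}
Work over $\overline{K}$, with an extension of the valuation. An automorphism $c+j$ of $x$, with $j \in J$, multiplies $w$ by $c$ and has determinant $c^n$. So for each coordinate $m$, the rule
\[
\varphi_m(gxg^{-1}) = (gw)_m^{\,n}/\det g
\]
defines a regular function on the orbit of $x$. The boundary of this orbit consists of orbits of smaller dimension, so $\omega$ vanishes on it. Hence for large $c_1$, each of the functions $\omega_l^{c_1}\varphi_m$ is the restriction of a polynomial on $L$. The valuations of these finitely many polynomials at integral points are bounded below. Choosing $l$ with $\val \omega_l(gxg^{-1})=a(g)$ gives \eqref{bound}.

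By \eqref{bound}, we can choose an admissible $g$ which minimizes $a$ and, subject to this, minimizes $b$. Suppose that $z=gxg^{-1}$ is decomposable modulo $\pi$. A change of basis over $\OO$ alters neither $a$ nor $b$. So we may assume that $[e,z] \equiv 0 \pmod \pi$ for a diagonal idempotent $e$ of rank $s$, where $0<s<n$. Put $h=\pi e+(1-e)$. Then $hg$ and $h^{-1}g$ are both admissible.

Replacing $g$ by $h^{\pm 1}g$ multiplies each coordinate of $\omega(z)$, each coordinate of $gw$, and $\det g$ by a power $\pi^{\pm m}$, where $m$ depends only on the quantity in question. Looking at a coordinate of least valuation, we get
\[
a(hg)+a(h^{-1}g) \leq 2a(g), \qquad b(hg)+b(h^{-1}g) \leq 2b(g).
\]
By minimality $a(h^{\pm1}g)=a(g)$, and then $b(h^{\pm1}g)=b(g)$. But $b(hg) \equiv b(g)-s \pmod n$, a contradiction.
\end{proof}

The next lemma is Crawley-Boevey's argument from \cite{CB3}, carried out over $\QQ$.

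\begin{lemma} \label{rational}
Every indivisible positive root $\alpha$ is the dimension vector of an absolutely indecomposable representation over $\QQ$.
\end{lemma}

\begin{proof}
For $\lambda \in \QQ^{\mathbf{I}}$, a \emph{$\lambda$--representation} is a representation $x$ of $Q$ together with maps $y_h$ in the reverse directions, such that
\[
\sum_{h''=i} x_hy_h-\sum_{h'=i} y_hx_h=\lambda_i \qquad \text{for all } i \in \mathbf{I}.
\]
Under the trace pairing, the left side is the transpose of $r \mapsto [r,x]$, applied to $y$. So $x$ extends to a $\lambda$--representation if and only if $\sum \lambda_i \tr r_i=0$ for all $r \in \End(x)$. This has two consequences.
\begin{enumerate}
\item[(i)] An absolutely indecomposable $x$ of dimension vector $\beta$ extends whenever $\lambda \cdot \beta=0$.
\item[(ii)] If $x$ extends, then $\lambda$ vanishes on the dimension vector of every summand of $x \otimes \overline{\QQ}$.
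\end{enumerate}
Let $i$ be a vertex without loops and suppose $\lambda_i \neq 0$. Define $\lambda'$ by $\lambda' \cdot \beta=\lambda \cdot s_i\beta$. The reflection functor of \cite[Theorem 5.1]{CBH} turns $\lambda'$--representations of dimension vector $s_i\alpha$ into $\lambda$--representations of dimension vector $\alpha$. It is given by taking a kernel, so it is defined over $\QQ$.

We use induction on $\sum \alpha_i$. If $\alpha$ is simple or lies in the fundamental region, then it is a Schur root, because it is indivisible \cite{K}. The dense open set of indecomposables then has a rational point. Otherwise there is a vertex $i$ without loops such that $s_i\alpha$ is a smaller positive root, again indivisible. Since $\alpha$ is indivisible, we can choose $\lambda$ with $\lambda \cdot \alpha=0$ and $\lambda \cdot \beta \neq 0$ for all $0<\beta<\alpha$. In particular $\lambda_i \neq 0$. By induction and (i), there is a $\lambda'$--representation of dimension vector $s_i\alpha$ over $\QQ$. Reflect it and apply (ii).
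\end{proof}

\begin{proof}[Proof of theorem \ref{integral}]
By Kac's theorem there is an absolutely indecomposable $x$ of dimension vector $\alpha$ over a number field $F$. If $\alpha$ is indivisible, we take $F=\QQ$ by lemma \ref{rational}. Multiplying $x$ by a non-zero integer does not change $\End(x)$, so we may assume that its entries are algebraic integers.

For all but finitely many primes $\mathfrak{p}$, the map $r \mapsto [r,x]$ keeps its rank modulo $\mathfrak{p}$. Every endomorphism of the reduction then lifts to a $\mathfrak{p}$--integral endomorphism of $x$, and so is a scalar plus a nilpotent. At these primes the reduction is absolutely indecomposable. We call the other primes \emph{bad}. A lattice over a ring of integers may be prescribed arbitrarily at finitely many primes, so it suffices to find a suitable lattice at each bad prime.

If $\alpha$ is indivisible, apply lemma \ref{ribet} over $\Z_p$. The reduction is indecomposable over $\mathbb{F}_p$. The degree of the residue field of its endomorphism ring divides $\alpha$, so it is absolutely indecomposable.

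In general, apply lemma \ref{ribet} over the maximal unramified extension of $F_{\mathfrak{p}}$, whose residue field is algebraically closed. The resulting lattice is defined over $F_{\mathfrak{p}}(\zeta)$ for some root of unity $\zeta$. Adjoin these finitely many roots of unity to $F$, and use the lattices found at all primes above the bad ones. This gives a representation in projective modules with the required property. The modules become free over a further finite extension.
\end{proof}

\section{Examples} \label{examples}

\begin{example}[The Jordan quiver]
Here $R=L=\End(k^m)$. The construction has a single step, which falls under case 2 with $\sigma=\sigma'$ and $a=0$. There is one chain, and $x_\Gamma$ is the nilpotent Jordan block $\operatorname{N}_m$ of \cite{Sz}. So the forest of theorem \ref{forest} can be connected even when the general element is decomposable.
\end{example}

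\begin{example}[The quiver of type $D_4$]
Orient the three edges towards the centre. The highest root is missing from the category of \cite{Sz}. Its tree has two vertices $u,v$ at the centre, and the three outer vertices are sent to $u$, $v$ and $u+v$.
\end{example}

\begin{example}[The commutative square] \label{square}
The projective module at the source of a commutative square is one-dimensional at each vertex, and all four of its maps are non-zero. It is $\tau$--rigid and has no self-extensions, but it is not a tree module. Its tree presentation has a single vertex.
\end{example}

\begin{example} \label{sharp}
Let $A$ have three indecomposable projectives, with arrows giving maps $a,b: P_2 \to P_1$ and $c,d: P_3 \to P_2$, subject to
\[
ac=bd, \qquad ad=bc.
\]
These relations only identify paths, so $A$ is defined over $\Fun$. Consider maps $(\xi,\eta): P_2 \oplus P_3 \to P_1$. Such a map is indecomposable if and only if
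\[
\xi \neq 0 \quad \text{and} \quad \eta \notin \xi \Hom(P_3,P_2).
\]
The space $\Hom(P_3,P_1)$ has basis $ac, ad$. Since $(a+b)c=(a+b)d=ac+ad$, the map $(a+b,ac)$ is indecomposable. On the other hand, for $\xi=a$ or $\xi=b$ we have $\xi \Hom(P_3,P_2)=\Hom(P_3,P_1)$. So every tree presentation with these terms is decomposable. In theorem \ref{main}(2), it is therefore not enough to assume that an indecomposable exists.
\end{example}

\section{Further directions} \label{further}

\begin{enumerate}
\item Ringel's question for arbitrary roots is not answered here. One may choose matrices of smaller rank in lemma \ref{step}, but then (S4) is lost, and an eigenvalue may be forced to take a particular value. By example \ref{sharp}, a positive answer must use a property of path algebras that general bimodules lack.
\item The tree in theorem \ref{forest} may depend on the field, while the representation in theorem \ref{integral} need not be a tree. Does every Schur root carry a single tree which is indecomposable over all fields?
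\item Can one take $\OO=\Z$ in theorem \ref{integral} for divisible roots?
\item The algebra $\operatorname{U}(\mathfrak{n}_+)$ can be realized by constructible functions on complex representations. Is an element determined by its values on the representations $x_\Gamma$? This would give an injective version of the homomorphism $\rho$ of \cite{Sz}.
\end{enumerate}

\end{document}
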